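\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\mO}{{\mathbb O}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Fix}{{\rm Fix}\,}
\newcommand{\rl}{{\,|\,}}
\newcommand{\bG}{\overline\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{5mm}}

\begin{document}
\title{Simple heteroclinic cycles of types A, B and C in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
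Symmetry can make heteroclinic cycles structurally stable. In $\R^4$ the simple ones fall into three types, A, B and C, and Podvigina and Chossat gave a list of the finite groups admitting them. We solve the same problem in every dimension, for simple cycles whose isotropy groups act by $\pm I$ on the transverse spaces, as they automatically do in $\R^4$. A group admitting a cycle of type A in $\R^n$ comes from an admissible subgroup of O(3) or O(4), with exactly one exception: $\Alt_5\times\Z_2$ acting on $\R^5$. For $n\ge5$ the groups admitting type B form four explicit families, and type C does not occur. In particular, all these cycles span at most four dimensions. We also give a new proof of the classification of type A in $\R^4$, which removes some groups from the published list and adds infinite families to it.
\end{abstract}

\section{Introduction}\label{sec1}

A heteroclinic cycle is a cyclically ordered collection of saddle equilibria, each joined to the next by a trajectory. Consider a smooth system
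\begin{equation}\label{ode}
\dot x=f(x),\qquad f(\gamma x)=\gamma f(x)\quad\mbox{for all }\gamma\in\Gamma,
\end{equation}
where $\Gamma\subset{\rm O}(n)$ is a finite group. The fixed-point subspaces of subgroups of $\Gamma$ are flow-invariant. If every connection runs from a saddle to a sink inside such a subspace, then the cycle survives small equivariant perturbations \cite{gh88,km95}. Whether this can happen depends only on the action of $\Gamma$, so one would like to know all the groups for which it does.

Most of the known answers concern simple cycles, whose connections lie in planes. In $\R^4$, Krupa and Melbourne \cite{km04} divided these into types A, B and C and found the groups for the last two. Sottocornola \cite{sot03,sot05} treated homoclinic cycles, in which all equilibria lie in one group orbit. Podvigina and Chossat \cite{pc15} then listed the subgroups of O(4) admitting simple cycles, the main case being type A. Later work dealt with pseudo-simple cycles \cite{clp18} and with networks \cite{pl19}, still in $\R^4$. In $\R^5$ homoclinic cycles have been classified \cite{sot05,op13}. We know of no classification of heteroclinic cycles for $n\ge5$, or of homoclinic cycles for $n\ge6$. The method of \cite{op13,pc15} is to run through the finite subgroups of O($n$), which cannot be done for general $n$.

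This paper classifies the groups admitting cycles of types A, B and C for all $n$. The key observation is that the symmetry fixing a connection of type A, multiplied by $-I$, is a rotation of a single plane. Finite groups generated by such rotations were classified in all dimensions by Lange and Mikha\^{\i}lova \cite{lm16}, building on work of Brauer, Huffman and Wales. We show that the isotropy groups along a cycle are too small for any of these groups in dimension five or more, except one. What remains is the four-dimensional problem. The list in \cite{pc15} needs corrections, so we solve that problem anew.

Section \ref{sec2} fixes the definitions and recalls the group theory that we use. Section \ref{sec3} states the results, establishes six lemmas and derives the theorems from them. Section \ref{sec4} contains examples, and Section \ref{sec5} indicates what is left open.

\section{Background and notations}\label{sec2}

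\subsection{Simple heteroclinic cycles in $\R^n$}\label{sec21}

We write $\Delta_x$ for the isotropy group of $x$, and $\pm\Gamma$ for the group generated by $\Gamma$ and $-I$. A {\em reflection} always fixes a hyperplane, its {\em mirror}; the line orthogonal to the mirror is its {\em root line}. For a plane $P$, the {\em half-turn} $t_P$ equals $-I$ on $P$ and $I$ on $P^\perp$. We put $s_P=-t_P$.

Let $\xi_1,\dots,\xi_M$ be non-zero hyperbolic equilibria of (\ref{ode}), with indices taken modulo $M$, and let $\kappa_j$ be a trajectory from $\xi_j$ to $\xi_{j+1}$. The cycle is {\em robust} if each $\kappa_j$ lies in a fixed-point subspace $P_j$ in which $\xi_{j+1}$ is a sink. Let $\Sigma_j$ be the pointwise stabilizer of $P_j$, and let $\Delta_j=\Delta_{\xi_j}$. The next definition follows \cite[Definition 3 and Lemma 5]{pc15}.

\begin{definition}\label{defsimple}
A robust cycle is {\em simple} if, for all $j$,
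\begin{itemize}
\item[(i)] $\dim P_j=2$, and $L_j=P_{j-1}\cap P_j=\Fix\Delta_j$ is a line;
\item[(ii)] each half of $L_j\setminus\{0\}$ contains at most one point of the cycle;
\item[(iii)] the orthogonal complements $V_j=P_{j-1}\ominus L_j$ and $W_j=P_j\ominus L_j$ are isotypic components of $\Delta_j$.
\end{itemize}
\end{definition}

Thus $\R^n=L_j\oplus V_j\oplus W_j\oplus T_j$, where $T_j$ is the {\em transverse space}. The groups $\Sigma_{j-1}$ and $\Sigma_j$ are the kernels of the characters by which $\Delta_j$ acts on $V_j$ and $W_j$. Hence $|\Delta_j|=2|\Sigma_j|=|\Delta_{j+1}|$.

\begin{definition}\label{deftypes}
A simple cycle is of {\em type A} if $\Sigma_j\cong\Z_2$ for one, and hence for all, $j$. Suppose it is not of type A, and every $\Delta_j$ acts on $T_j$ by $\pm I$. Then it is of {\em type B} if it lies in a three-dimensional fixed-point subspace, and of {\em type C} otherwise.
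\end{definition}

For type A we have $\Delta_j\cong\Z_2^2$, and $T_j$ can only carry the fourth character of this group. So here too $\Delta_j$ acts on $T_j$ by $\pm I$, and
\begin{equation}\label{typeA}
\Sigma_j=\{1,s_{P_j}\},\qquad \Delta_j=\{1,\ s_{P_{j-1}},\ s_{P_j},\ t_{V_j\oplus W_j}\}.
\end{equation}
For types B and C, $\Delta_j\cong\Z_2^3$ consists of all sign changes of $V_j$, $W_j$ and $T_j$. When $n\le4$ every simple cycle has one of the three types, and for $n=4$ they are the types of \cite{km04}. In general, our type A is the type A$'$ of \cite{op13} with planar $P_j$. As in \cite{pc15}, $\Gamma$ {\em admits} cycles of a given kind if they exist for a non-empty open set of equivariant vector fields.

Four subgroups of O(3) will recur:
$$
G_1=\{{\rm diag}(1,\pm1,\pm1)\},\quad G_2=\langle G_1,h_2\rangle,\quad
G_3=\{{\rm diag}(\pm1,\pm1,\pm1)\},\quad G_4=\langle G_3,h_3\rangle,
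$$
where $h_2(x)=(-x_1,x_3,x_2)$ and $h_3(x)=(x_2,x_3,x_1)$. By \cite{km04}, the subgroups of O(4) admitting type B are the four groups $G_i\times{\rm O}(1)$. Those admitting type C are the diagonal group $\Z_2^4$ and its extensions by a double transposition or a 4-cycle of the coordinates.

\subsection{Finite subgroups of O(4)}\label{sec22}

We refer to \cite{cs03,duval}. Put $\Gamma_+=\Gamma\cap{\rm SO}(4)$. Pairs of unit quaternions act on $\R^4$ by $x\mapsto{\bf l}x{\bf r}^{-1}$, and this identifies ${\rm SO}(4)/\{\pm I\}$ with ${\rm SO}(3)\times{\rm SO}(3)$. Let $\bG$ be the image of $\Gamma_+$, and let ${\bf L},{\bf R}\subset{\rm SO}(3)$ be its two projections. By Goursat's lemma, $\bG$ consists of the pairs having the same image in a common quotient of $\bf L$ and $\bf R$. Orientation-reversing maps exchange the two factors, so ${\bf L}\cong{\bf R}$ if $\Gamma\ne\Gamma_+$.

The dihedral group of order $2m$ and the three polyhedral groups in SO(3) are denoted by $D_m$, $T$, $O$ and $I$. Subgroups of SO(4) are named by Du Val's symbols, as in \cite{pc15}. These display the binary groups over $\bf L$ and $\bf R$, each followed by the kernel of its map to the common quotient.

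We call $\Gamma$ {\em toroidal} if it preserves an unordered pair of orthogonal planes, which we take to be $\C\times0$ and $0\times\C$. This is the case whenever $\bf L$ and $\bf R$ are both dihedral. Indeed, let $J$ and $J'$ be left and right multiplication by unit imaginary quaternions along invariant axes of $\bf L$ and $\bf R$. If there is $\sigma\in\Gamma\setminus\Gamma_+$, choose $J'=\sigma J\sigma^{-1}$. Then $\Gamma$ permutes the two eigenplanes of $JJ'$.

Following Rastanawi and Rote \cite{rr22}, we describe toroidal groups by wallpaper groups. Write points as $(r_1e^{i\phi_1},r_2e^{i\phi_2})$. Each element of $\Gamma$ acts on $\phi=(\phi_1,\phi_2)$ by $\phi\mapsto A\phi+b$, where $A$ is a signed permutation matrix. It exchanges $r_1$ and $r_2$ when $A$ is antidiagonal. All lifts of these maps to $\R^2$ form a wallpaper group $\tG$, and $\Gamma=\tG/(2\pi\Z)^2$. Conversely, every wallpaper group with such linear parts that contains $(2\pi\Z)^2$ defines a toroidal group.

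A mirror of $\tG$ is either {\em axial}, that is, parallel to a coordinate axis, or {\em diagonal}. Axial mirrors correspond exactly to reflections in $\Gamma$. We let $a_1$ and $a_2$ be the numbers, modulo $2\pi$, of translations in $\tG$ of the form $(0,b)$ and $(b,0)$ respectively.

\subsection{Rotation groups}

A {\em rotation group} is a finite subgroup of SO($n$) generated by elements whose fixed-point subspaces have codimension two. For a reflection group $R$ put $R^+=R\cap{\rm SO}(n)$. The following is the case $n\ge5$ of \cite[Theorem 1]{lm16}, regrouped and combined with the descriptions of the groups given in that paper.

\begin{theorem}[see \cite{lm16}]\label{thLM}
An irreducible rotation group in SO($n$), $n\ge5$, is conjugate to one of the following.
\begin{itemize}
\item[(a)] A unitary reflection group, regarded as a real group.
\item[(b)] The extension of the unitary reflection group $G(km,k,l)$, where $n=2l$, $k\in\{1,2\}$ and $km\ge3$, by $c(z)=(\bar z_1,\bar z_2,z_3,\dots,z_l)$.
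\item[(c)] $R^+$ for $R$ of type $A_n$, $E_6$, $E_7$ or $E_8$; or, for types $A_5$ and $E_6$, an extension of $R^+$ contained in $\pm R$.
\item[(d)] One of these groups of signed permutation matrices: $R^+$ for $R$ of type $B_n$ or $D_n$; the semidirect products $M_5$, $M_6$, $M_7$, $M_8$ of the group of even sign changes with transitive permutation groups of orders 10, 60, 168, 1344; the subgroups $M_7^p\subset M_7$ and $M_8^p\subset M_8$, of orders 1344 and 21504.
\item[(e)] A subgroup of SO(8) of order $2^7|\Alt_8|$ that contains $M_8$.
\item[(f)] $\Alt_5\subset{\rm SO}(5)$ or ${\rm PSL}_2(7)\subset{\rm SO}(6)$.
\end{itemize}
\end{theorem}

\section{Classification of simple heteroclinic cycles in $\R^n$}\label{sec3}

\subsection{Statement of the main results}

All groups are finite and are listed up to conjugacy in O($n$).

\begin{theorem}\label{thA}
Let $n\ge3$. A group $\Gamma\subset{\rm O}(n)$ admits simple cycles of type A if and only if there is an invariant orthogonal decomposition $\R^n=E\oplus F$ with the following two properties.
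\begin{itemize}
\item[(i)] $\Gamma$ acts faithfully on $E$, as one of the groups $G_1,\dots,G_4\subset{\rm O}(3)$, as one of the subgroups of O(4) in Theorem \ref{th4}, or as the irreducible group $\pm\Alt_5\subset{\rm O}(5)$.
\item[(ii)] For some cycle of type A admitted by this action on $E$, the generators of all the groups $\Sigma_j$ act on $F$ as $-I$.
\end{itemize}
Every group in (i) occurs for every $n\ge\dim E$.
\end{theorem}

\begin{theorem}\label{th4}
A group $\Gamma\subset{\rm O}(4)$ admits simple cycles of type A if and only if it is one of the following.
\begin{itemize}
\item[(i)] A toroidal group such that $\tG$ has no axial mirror and satisfies at least one of two conditions:
\begin{itemize}
\item[{\rm(T1)}] two diagonal mirrors of $\tG$ cross;
\item[{\rm(T2)}] $\tG$ contains a half-turn, and $\max(a_1,a_2)=2$.
\end{itemize}
\item[(ii)] A group in the table, where $K\ge1$:
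$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|ll|ll|}
\hline
(\D_{2K}\rl\D_{2K};\T\rl\T)&\mbox{all }K&(\D_{2K}\rl\D_{2K};\mO\rl\mO)&K\mbox{ odd}\\ \hline
(\D_{2K}\rl\D_{2K};\I\rl\I)&\gcd(K,15)=1&(\D_{2K}\rl\D_K;\mO\rl\T)&K\not\equiv2\ ({\rm mod}\ 4)\\ \hline
(\D_{2K}\rl\Z_{4K};\mO\rl\T)&3\nmid K&(\T\rl\Z_2;\T\rl\Z_2)&\\ \hline
(\D_{6K}\rl\Z_{4K};\mO\rl\V)&3\mid K&(\T\rl\T;\mO\rl\mO)&\\ \hline
\end{array}
$$
\end{itemize}
\end{theorem}

\begin{remark}
This differs from Theorems 2 and 3 of \cite{pc15}, which are also used in \cite{pl19}, in at least four places. The group $(\mO\rl\mO;\I\rl\I)$ has to be removed. So do the groups $(\D_{2K}\rl\D_{2K};\I\rl\I)$ with $3\mid K$. The groups $(\D_{6K}\rl\Z_{4K};\mO\rl\V)$ with $3\mid K$ have to be added, and so does the family of Section \ref{exp4}.
\end{remark}

\begin{theorem}\label{thB}
Let $n\ge5$. There are no simple cycles of type C in $\R^n$. A group $\Gamma\subset{\rm O}(n)$ admits simple cycles of type B if and only if it is one of the following subgroups of ${\rm O}(3)\times{\rm O}(n-3)$:
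$$
\begin{array}{ll}
G_1\times\{\pm I\},\qquad&\langle G_1\times\{\pm I\},(h_2,B)\rangle\ \mbox{ with }B^2=\pm I,\\[1mm]
G_3\times\{\pm I\},&\langle G_3\times\{\pm I\},(h_3,B)\rangle\ \mbox{ with }B^3=\pm I.
\end{array}
$$
\end{theorem}

The cycles of type A of $\pm\Alt_5$ span three dimensions (Section \ref{exico}). The theorems therefore have the following consequence.

\begin{corollary}
A simple cycle of type A, B or C in $\R^n$ spans at most four dimensions. The only irreducible group admitting such a cycle with $n\ge5$ is $\pm\Alt_5\subset{\rm O}(5)$.
\end{corollary}

\subsection{Lemmas}

We first translate the problem into the geometry of the unit sphere. A {\em direction} at a unit vector $e$ is a one-dimensional non-trivial isotypic component of $\Delta_e$. We call $e$ a {\em node} if $\Fix\Delta_e=\R e$ and there are at least two directions at $e$.

If $W$ is a direction at a node $e$, then $P=\R e\oplus W$ is the fixed-point subspace of the kernel $\Sigma$ of the action of $\Delta_e$ on $W$. Follow the unit circle of $P$ from $e$ to the next point $e'$ whose isotropy is larger than $\Sigma$. If $e'$ is a node and $P\ominus\R e'$ is a direction at $e'$, this arc is called an {\em edge}. Then $|\Delta_e|=|\Delta_{e'}|$.

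A non-empty set of edges is a {\em closed family} if, at each endpoint of one of its edges, it contains edges in at least two directions. Nodes, edges and families are {\em of type A} if $|\Delta_e|=4$ at the nodes concerned.

The first lemma is a variant of \cite[Theorem 4.1]{am02} and \cite[Lemma 5]{pc15}, in the language of graphs used in \cite{pl19}.

\begin{lemma}\label{lemcrit}
The radial projections of the connections of a simple cycle form a closed family. Conversely, given a closed family, $\Gamma$ admits simple cycles whose connections project onto $\Gamma$-images of edges of the family.
\end{lemma}

\proof
Since $\xi_j$ is a sink in $P_{j-1}\supset L_j$, the trajectory $\kappa_j$ does not lie in $L_j$. Its isotropy is constant, and near $\xi_j$ it is contained in $\Delta_j$, so it equals $\Sigma_j$. Thus $\kappa_j$ stays in one of the open sectors into which the lines of larger isotropy cut $P_j$. The points $\xi_j\ne\xi_{j+1}$ lie on the boundary of this sector, and on different half-lines by Definition \ref{defsimple}(ii). So $\kappa_j$ projects onto an edge. The directions $V_j$ and $W_j$ are different, which proves the first claim.

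For the converse we may assume that the family is $\Gamma$-invariant. No element of $\Gamma$ reverses an edge, since it would fix the midpoint without lying in $\Sigma$. The orbits of nodes and edges therefore form a finite graph, possibly with loops and multiple edges. The group $\Delta_e$ preserves each direction at $e$ and exchanges the two arcs that leave $e$ along it. So the edge ends at the orbit of $e$ correspond bijectively to the directions used at $e$. All degrees are at least two, and the graph has a circuit without repeated vertices.

Orient this circuit, and let $X$ be its preimage in the sphere. At each node of $X$, two arcs arrive along one direction $V$ and two leave along another direction $W$. Different arcs have disjoint interiors, because an interior point determines $\Sigma$ and $P$. Following the arcs we find a closed directed path in $X$.

A partition of unity gives a smooth vector field $g$ on the sphere with two properties. On each open arc of $X$ it is a positive multiple of the unit tangent. Near each node of $X$ it is linear in normal coordinates, equal to $I$ on $W$ and to $-I$ on the orthogonal complement. Both properties survive averaging over $\Gamma$, so we may take $g$ equivariant. Put
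$$f(x)=(1-|x|^2)x+\chi(|x|)\,g(x/|x|),$$
where $\chi$ is smooth, vanishes near $0$ and equals $1$ near $1$. The closed path is a simple cycle of $f$. Its connections run from saddles to sinks in fixed-point planes, so it persists under equivariant perturbations.
\qed

\begin{lemma}\label{lemplane}
Let $P$ be the plane of an edge with ends $e$ and $e'$. The images of the closed edge under $\langle\Delta_e,\Delta_{e'}\rangle$ cover the unit circle of $P$. If $n\ge4$ and the edge is of type A, then $\Gamma$ contains no reflection.
\end{lemma}

\proof
The groups $\Delta_e$ and $\Delta_{e'}$ act on $P$ by the reflections fixing the two ends of the arc, which gives the first claim. A reflection in $\Gamma$ fixes a unit vector of $P$, so it is conjugate to an element of $\Delta_e$ or $\Delta_{e'}$. For $n\ge4$ a group of the form (\ref{typeA}) contains no reflection.
\qed

The next result is well known; we include the short proof.

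\begin{lemma}\label{lem3}
The subgroups of O(3) admitting simple cycles are $G_1,\dots,G_4$.
\end{lemma}

\proof
Let $R$ be generated by the reflections in $\Gamma$. A node is a right-angled corner of a chamber of $R$ on the sphere, and an edge is a side of a chamber. An invariant closed family that reaches one corner of a chamber contains both sides at that corner, and so contains all its sides. The chamber is therefore a lune or a triangle with right angles only, and $R$ is $G_1$ or $G_3$. Now $\Gamma=R\rtimes H$, where $H$ stabilizes the chamber and contains no reflection. So $H$ is trivial, or $\langle h_2\rangle$ for the lune, or $\langle h_3\rangle$ for the triangle. Conversely, $h_2$ and $h_3$ fix no boundary point of the chamber, so in all four cases its sides form a closed family.
\qed

In the remaining three lemmas we assume that
\begin{equation}\label{hyp}
n\ge5,\mbox{ there is a cycle of type A, and the set $\cP$ of all planes $\gamma P_j$ spans $\R^n$.}
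\end{equation}
Let $Y$ be the set of non-zero vectors lying in planes of $\cP$. By Lemma \ref{lemplane} and (\ref{typeA}), for each $x\in Y$,
\begin{equation}\label{star}
\Delta_x=\{1,s_P\}\quad\mbox{or}\quad\Delta_x=\{1,s_P,s_{P'},t_Q\},\qquad P,P'\in\cP.
\end{equation}
In the second case $x$ is a multiple of a node. We then write $L=\R x$, $P=L\oplus V$, $P'=L\oplus W$ and $Q=V\oplus W$. Every plane of $\cP$ contains a node. Since $n\ge5$, the element $t_Q=t_Pt_{P'}$ is the only half-turn in $\Delta_x$.

Let $G$ be the rotation group generated by all $t_P$, $P\in\cP$, and let $G_0$ be the subgroup of products of an even number of them. Then $G$ is normal in $\pm\Gamma$ and preserves $\cP$. Also $G_0\subset\Gamma$, since $t_Pt_{P'}=s_Ps_{P'}$. As $[G:G_0]\le2$, the group $G_0$ contains the commutator subgroup $G'$ and all elements of $G$ of odd order.

\begin{lemma}\label{lemirr}
Under (\ref{hyp}), the group $G$ is irreducible.
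\end{lemma}

\proof
Suppose that $\R^n=B_1\oplus\dots\oplus B_r$, $r\ge2$, is an orthogonal decomposition into irreducible components. The plane of any half-turn in $G$ is the sum of its intersections with the $B_i$. Since $\cP$ spans $\R^n$, every component meets $Y$. We shall use the following fact.
\begin{itemize}
\item[($*$)] If $t_Q\in\Gamma$ and $Q$ is orthogonal to some component, then $Q$ is $G$-invariant.
\end{itemize}
Indeed, all $G$-conjugates of $t_Q$ are then half-turns in $\Gamma$ fixing one and the same point of $Y$, so they coincide.

\medskip
{\em Step 1: all components have dimension at most two.} Let $B$ be a component with $\dim B\ge3$. By ($*$), no half-turn of $\Gamma$ has its plane in $B$.

No plane of $\cP$ lies in $B$ either. To see this, let $P\ne P'$ be two planes of $\cP$ in $B$. Then $t_Pt_{P'}$ fixes another component pointwise, so it is an involution by (\ref{star}). Thus $t_P$ and $t_{P'}$ commute. If $P\cap P'\ne0$, their product is a half-turn of $\Gamma$ with its plane in $B$, which is impossible. So the planes of $\cP$ in $B$ are mutually orthogonal. Let $P$ be one of them. It is preserved by the generators of $G$ whose planes lie in $B$. Any other generator $t$ acts on $B$ trivially or as a reflection, so $tP\cap P\ne0$ and again $tP=P$. This contradicts the irreducibility of $B$.

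Hence $G$ acts on $B$ as an irreducible reflection group $R$ of rank at least three. We claim that some component $B'$ has dimension at most two. The lines $L$, $V$, $W$ at a node are isotypic components of $\langle t_P,t_{P'}\rangle$, so each lies in some $B_i$. If all $B_i$ had dimension at least three, the three lines would lie in three different components, by what we have just shown. Then $Q$ would be an invariant plane by ($*$), a contradiction.

The second commutator subgroup $G''\subset\Gamma$ acts trivially on $B'$, because O(2) is metabelian. So $G''\subset\Delta_x$ for $x\in B'\cap Y$. On the other hand, $R$ contains a reflection group of type $A_3$, $B_3$ or $H_3$, and hence a subgroup $\Alt_4$. This subgroup is generated by elements of order three, so it lies in $R'$, and its four-group lies in $R''$. Since $G''$ maps onto $R''$, the group $G''$ equals $\Delta_x$ and maps isomorphically onto this four-group. Its three involutions are therefore conjugate in $G$. But exactly one of them is a half-turn, a contradiction.

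\medskip
{\em Step 2: all components are lines.} By Step 1, $r\ge3$. So the plane $Q$ of any node is orthogonal to some component, and is invariant by ($*$). Each $P\in\cP$ meets such a plane in a line, so $P$ is not a component. It is thus the sum of two lines in different components. We call these lines the root lines of those components.

Let $B$ be a two-dimensional component. By irreducibility there are generators $t,t'$ that do not commute on $B$. For any such pair, $g=tt'\in\Gamma$ has order greater than two, so by (\ref{star}) it fixes no point of $Y$. In particular it acts non-trivially on every component. Each of $t,t'$ moves only one component other than $B$. Hence $r=3$, and $g$ acts as a reflection on each of the other two components. Then $g^2$ fixes a point of $Y$, and so $g^4=1$.

It follows that two root lines of $B$ are equal, perpendicular, or at an angle $\pi/4$, and that the last case occurs. The set of root lines is $G$-invariant, so $B$ has exactly four, equally spaced. In particular the perpendicular of a root line is a root line. Since $n\ge5$ and $r=3$, there is a second two-dimensional component, and the same holds for it. There $g$ reverses a root line and fixes the perpendicular one. So $g$ fixes a point of $Y$, a contradiction.

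\medskip
{\em Step 3.} Now $G$ is diagonal, and $\cP$ is the edge set of a graph on the $n$ coordinate axes. Let this graph have $c$ connected components. Each has at least three vertices, since $\cP$ spans $\R^n$ and every plane of $\cP$ meets another one. The group $G$ consists of the sign changes that are even on each connected component. So $|G|=2^{n-c}$, and the stabilizer in $G_0$ of a coordinate vector has order at least $2^{n-c-2}$.

If $-I\notin G$, then no $s_P$ lies in $G$, and this order is at most two by (\ref{star}). Then $2c\le n-c\le3$, so $c=1$ and $n\le4$. If $-I\in G$, every connected component has an even number of vertices, and the order is at most four. Then $3c\le n-c\le4$, so $c=1$ and, $n$ being even, $n=4$. Both cases contradict $n\ge5$.
\qed

\begin{lemma}\label{lemsyl}
Under (\ref{hyp}), suppose that $t_P\in G_0$ for some $P\in\cP$. Then $\pm G\subset\Gamma$, and the Sylow 2-subgroups of $\Gamma$ are isomorphic to $\Z_2^3$.
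\end{lemma}

\proof
We have $-I=s_Pt_P\in\Gamma$, so $\pm G\subset\Gamma$. Let $e$ be a node and put $S=\pm\Delta_e\cong\Z_2^3$. The one-dimensional isotypic components of $S$ are $L$, $V$ and $W$, so the normalizer $N$ of $S$ in $\Gamma$ permutes these lines. Each of them is spanned by some $x\in Y$. Its stabilizer $\pm\Delta_x$ has order at most eight and contains $S$, so it equals $S$. Hence $N/S$ acts freely on a set of three elements and has odd order. A 2-subgroup of odd index in its normalizer is a Sylow subgroup.
\qed

\begin{lemma}\label{lemico}
Under (\ref{hyp}), $n=5$ and $\Gamma=\pm\Alt_5$.
\end{lemma}

\proof
By Lemma \ref{lemirr}, $G$ is one of the groups of Theorem \ref{thLM}. We take the cases in turn.

(a) All planes of $\cP$ would be complex lines, and two of these cannot meet in a real line.

(b) The group $G$ permutes the $l\ge3$ complex coordinate lines transitively. The plane $P$ of a half-turn in $G$ lies in the sum of at most two of them. Let $\zeta=e^{2\pi i/km}$. The commutator of $c$ with ${\rm diag}(\zeta,1,\zeta^{-1},1,\dots)\in G$ is ${\rm diag}(\zeta^{-2},1,\dots,1)\ne I$, and it lies in $G'\subset\Gamma$. For $P\in\cP$, a suitable conjugate of it fixes $P$ pointwise and differs from $s_P$. This is impossible.

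(c) The group $R^+$ is generated by products of adjacent simple reflections. These have order three, so $R^+\subset G_0\subset\Gamma$. Also $R^+$ contains $\Alt_6$, whose Sylow 2-subgroups are not abelian. By Lemma \ref{lemsyl}, $t_P\notin R^+$ for $P\in\cP$. Since $G\subset\pm R$, we get $s_P\in R$. Its fixed-point subspace $P$ is then an intersection of mirrors of $R$. So $P$ is fixed pointwise by a reflection group of rank $n-2\ge3$, which has at least four elements in $R^+$. This contradicts $|\Sigma_j|=2$.

(d) Let $M\subset G$ be any group of signed permutation matrices containing some $t_P$, $P\in\cP$. Then $P$ contains a vector $x$ of the form $e_a$ or $e_a\pm e_b$, where the $e_a$ are the coordinate vectors. The $M$-orbit of $x$ has at most $2n(n-1)$ elements. Its stabilizer in $G$ has order at most $2|\Delta_x|\le8$. Hence
\begin{equation}\label{bound}
|M|\le16n(n-1).
\end{equation}
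For types $B_n$ and $D_n$ we have $|R^+|\ge2^{n-2}n!$, which is too large. For $n=6,7,8$ the bound is 480, 672, 896, while the other groups have orders at least 1920, 1344, 21504. There remains $M_5$. An element of order five centralizes no non-trivial even sign change, so all even sign changes lie in $M_5'\subset\Gamma$. At least three of them are half-turns fixing $x$, contrary to (\ref{star}).

(e) Here $|G|=2^{13}\cdot315$ and $|M_8|=2^{13}\cdot21$, so $M_8$ contains a Sylow 2-subgroup of $G$. It therefore contains some $t_P$, $P\in\cP$, which contradicts (\ref{bound}).

(f) These groups are simple, so $G=G_0$ and Lemma \ref{lemsyl} applies. It excludes ${\rm PSL}_2(7)$, whose Sylow 2-subgroups are not abelian. Thus $G=\Alt_5$ and $\pm G\subset\Gamma$. The group $\Gamma$ normalizes $G$. Since $G$ is absolutely irreducible and $|{\rm Out}\,G|=2$, we have $[\Gamma:\pm G]\le2$. Finally $16\nmid|\Gamma|$ by Lemma \ref{lemsyl}, so $\Gamma=\pm G$.
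\qed

\subsection{Proof of Theorems \ref{thA}, \ref{th4} and \ref{thB}}

\subsubsection{Proof of Theorem \ref{th4}}

In this proof all nodes, edges and families are of type A. A node is then a unit vector whose isotropy is a four-group contained in SO(4), and it has three directions. Call a plane $P$ with $s_P\in\Gamma$ {\em good} if each of its unit vectors is a node or has isotropy $\{1,s_P\}$. By Lemma \ref{lemplane}, a direction at a node carries an edge exactly when its plane is good.

By Lemma \ref{lemcrit} we must decide when a closed family exists. For use in the proof of Theorem \ref{thA}, with each family constructed we record a character $\varepsilon:\Gamma\to\{\pm1\}$ such that $\varepsilon(s_P)=-1$ for all planes $P$ of the family.

If there is a closed family, then $\Gamma$ has no reflection, by Lemma \ref{lemplane}. The family is also closed for $\Gamma_+$, since all isotropy groups along it lie in SO(4). The isotropy group of a node embeds in $\bf L$ and in $\bf R$. So each of these is $T$, $O$, $I$, or $D_m$ with $m$ even. By Section \ref{sec22} there are three cases.

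\bigskip
{\bf Toroidal groups.} We may assume that $\tG$ has no axial mirror. A {\em centre} is the fixed point of a half-turn of $\tG$, and a {\em pole} is a unit vector with $r_1r_2=0$. The isotropy groups of unit vectors are as follows.
\begin{itemize}
\item If $0\ne r_1\ne r_2\ne0$, the isotropy has order two when $\phi$ is a centre, and is trivial otherwise.
\item If $r_1=r_2$, the isotropy is the stabilizer of $\phi$ in $\tG$. At a crossing of diagonal mirrors we get a node, and at a 4-fold centre we get $\Z_4$. Elsewhere the order is at most two.
\item The elements of $\Gamma_+$ fixing the pole $(e^{i\phi_1},0)$ are the $a_1$ translations $(0,b)$ and the half-turns about centres with first coordinate $\phi_1$. If there is no such centre, the pole is not a node. If there is one, the isotropy is a dihedral group of order $2a_1$ contained in SO(4). Indeed, otherwise it would contain an element with linear part ${\rm diag}(1,-1)$, and this would be a reflection. The poles $(0,e^{i\phi_2})$ are similar, with $a_2$ in place of $a_1$.
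\end{itemize}

Suppose (T1) holds. The great circle over a diagonal mirror lies in the torus $r_1=r_2$, and none of its points has isotropy $\Z_4$. So its plane is good. The segments of diagonal mirrors between consecutive crossings form a closed family. We let $\varepsilon=-1$ on the elements exchanging $\C\times0$ and $0\times\C$.

From now on suppose that (T1) fails, so that all nodes are poles. The half-turn about a centre $c=(\phi_1,\phi_2)$ fixes the plane $P_c=\R e^{i\phi_1}\times\R e^{i\phi_2}$. This plane contains poles with isotropy of orders $2a_1$ and $2a_2$. The three planes at a node $(e^{i\phi_1},0)$ are $\C\times0$, $P_c$ and $P_{c+(0,\pi/2)}$, for some centre $c$. So a closed family uses some plane $P_c$. That plane is good and contains a node, which gives (T2).

Conversely, assume (T2). If $\tG$ has no 4-fold centre, all planes $P_c$ are good and contain nodes. Their edges form a closed family. The group of linear parts is then elementary abelian, and we take for $\varepsilon$ a character of it that is non-trivial on $-I$.

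If $\tG$ has 4-fold centres, it is of type $p4$. Indeed, $p4m$ has axial mirrors, and $p4g$ has two perpendicular families of mirrors, which would be axial or would give (T1). Hence $a_1=a_2=2$, and the planes $\C\times0$ and $0\times\C$ are good. Put the origin at a 4-fold centre, and let $\Lambda\supset(\pi\Z)^2$ be the translation lattice. The centres form the lattice $\frac12\Lambda$, and the 4-fold centres form a sublattice $\Lambda_4$ of index two. The plane $P_c$ is good exactly when $c\notin\Lambda_4$. The vectors $(0,\pi/2)$ and $(\pi/2,0)$ either both lie in $\Lambda_4$ or both do not.
\begin{itemize}
\item If they do, a node on one good plane $P_c$ lies on a second one. The edges in these planes form a closed family.
\item If they do not, every node lies on one good plane $P_c$. The edges in these planes and in the two coordinate planes form a closed family.
\end{itemize}
In both cases we let $\varepsilon(\phi\mapsto A\phi+b)=1$ exactly when $b/2\in\Lambda_4$.

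\bigskip
For the other two cases we need some notation. Let $\rho_u(\theta)\in{\rm SO}(3)$ be the rotation by $\theta$ about the unit vector $u$, and put $\rho_u=\rho_u(\pi)$. If $\bG$ contains a pair $(1,\rho_v)$, then $-I\in\Gamma$, because a lift of this pair has square $-I$.

When $-I\in\Gamma\subset{\rm SO}(4)$, we identify unit vectors up to sign with rotations $q\in{\rm SO}(3)$. The isotropy group at $q$ is then isomorphic to
$$\{(g,h)\in\bG:\ g=qhq^{-1}\}.$$
The planes $P$ with $s_P\in\Gamma$ correspond to the circles
$$C(u,v)=\{q:\ qv=u\},\qquad(\rho_u,\rho_v)\in\bG.$$

\medskip
{\bf Groups with exactly one dihedral factor.} Here $\Gamma\subset{\rm SO}(4)$, and we may take ${\bf L}=D_m$ and ${\bf R}\in\{T,O,I\}$. The common quotient is trivial or, for ${\bf R}=O$, is $\Z_2$ or $S_3$. This gives the six families in the table below, all containing $-I$.

Let $z$ be a unit vector on the main axis of $D_m$. For a unit vector $y\in\R^3$, let $\mu(y)$ be the number of angles $\theta$ modulo $2\pi$ with $(\rho_z(\theta),\rho_y(\theta))\in\bG$. We say that $q$ lies over $y=q^{-1}z$. Its isotropy group is cyclic of order $\mu(y)$ or dihedral of order $2\mu(y)$.

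A node over $y$ lies on the {\em vertical} circle $C(z,y)$, which is good because $\mu(y)=2$. It also lies on two {\em horizontal} circles $C(u,v)$, with $u\perp z$ and $v\perp y$. Along any horizontal circle the isotropy has order $2\mu(y)$, and $y$ runs through the great circle $v^\perp$. So a horizontal circle is good exactly when $\mu\le2$ on $v^\perp$. Its nodes lie over the points where $\mu=2$.

Off the axes of $\bf R$ we have $\mu=1$. The orders of the axes that meet $v^\perp$ are
$$
2\ \mbox{ for }T;\qquad 2,3,5\ \mbox{ for }I;\qquad
2,3,4\ \mbox{ for $O$ and $v$ 2-fold};\qquad 2,4\ \mbox{ for $O$ and $v$ 4-fold}.
$$
Let $\mu_k$ be the larger of the values of $\mu$ at the two ends of a $k$-fold axis. Comparing images in the common quotient gives the following table. Its last column shows which $v$ occur in horizontal circles.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|c|}
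\hline
\Gamma&\mu_2&\mu_3&\mu_4\mbox{ or }\mu_5&v\\ \hline
(\D_{2K}\rl\D_{2K};\T\rl\T)&2&\gcd(K,3)&&\mbox{2-fold}\\
(\D_{2K}\rl\D_{2K};\I\rl\I)&2&\gcd(K,3)&\gcd(K,5)&\mbox{2-fold}\\
(\D_{2K}\rl\Z_{4K};\mO\rl\T)&1&\gcd(K,3)&2&\mbox{2-fold}\\
(\D_{6K}\rl\Z_{4K};\mO\rl\V)&1&3/\gcd(K,3)&2&\mbox{2-fold}\\ \hline
(\D_{2K}\rl\D_{2K};\mO\rl\mO)&2&\gcd(K,3)&\gcd(2K,4)&\mbox{any}\\
(\D_{2K}\rl\D_K;\mO\rl\T),\ K\mbox{ odd}&2&\gcd(K,3)&1&\mbox{any}\\
\hfill K\equiv2\ ({\rm mod}\ 4)&1&\gcd(K,3)&4&\mbox{any}\\
\hfill K\equiv0\ ({\rm mod}\ 4)&1&\gcd(K,3)&2&\mbox{any}\\ \hline
\end{array}
$$
To check the entries, note that the image of $\rho_z(2\pi/m)$ in the common quotient has order three in the fourth family, has order two in the last family, and is trivial otherwise. In the fourth family $\rho_z(2\pi/3)=\rho_z(2\pi/m)^{2K}$. Its image is trivial if $3\mid K$, and otherwise equals that of $\rho_y(2\pi/3)$ for one end $y$ of each 3-fold axis. In the last family $\rho_z$ has image $(-1)^K$, and for even $K$ the rotation $\rho_z(\pi/2)$ has image $(-1)^{K/2}$.

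A closed family must use a horizontal circle. In the first four families, all horizontal circles are good under the condition stated in the theorem, and none is good otherwise. When they are good they contain nodes, and their edges form a closed family. We define $\varepsilon$ on $(g,h)$ by $gz=\varepsilon z$.

In the last two families no horizontal circle is good if $\mu_4=4$, and these are the values of $K$ excluded in the theorem. Otherwise the horizontal circles with $v$ 4-fold are good and contain nodes. A node on such a circle over a 4-fold axis lies on a second such circle. A node over a 2-fold axis lies on a good vertical circle. Every node of that vertical circle lies on a horizontal circle with $v$ 4-fold, because each four-group in $O$ contains a half-turn about a 4-fold axis. So the edges of these horizontal and vertical circles form a closed family. For $\varepsilon$ we multiply the previous character by the sign character of $O/T$.

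\bigskip
{\bf Groups with two polyhedral factors.} First let $\Gamma\subset{\rm SO}(4)$, and suppose that $\bG$ is not the graph of an isomorphism. The common quotient is then trivial, $\Z_2$, $\Z_3$ or $S_3$, and $-I\in\Gamma$. Consider a circle $C(u,v)$. Suppose there are unit vectors $p$ and $p'$ with
$$u\cdot p=v\cdot p',\qquad(\rho_p(2\pi/3),\rho_{p'}(2\pi/3))\in\bG.$$
Then some $q\in C(u,v)$ takes $p'$ to $p$. Its isotropy group has an element of order three, so the circle is not good. Such $p$ and $p'$ exist in two situations.
\begin{itemize}
\item Each of $u,v$ is on a 2-fold axis of $O$ or $I$. Take 3-fold axes $p\perp u$ and $p'\perp v$, and replace $p'$ by $-p'$ if necessary.
\item Each of $\rho_u,\rho_v$ lies in a tetrahedral subgroup of its factor. In adapted coordinates $u=v=(1,0,0)$. Take $p=(1,1,1)/\sqrt3$ and $p'=(1,1,\pm1)/\sqrt3$. The two choices of $p'$ give mutually inverse elements of the quotient $\Z_3$ of $T$, so one of them works.
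\end{itemize}
In the remaining situation, up to exchanging the factors, $v$ is on a 2-fold axis of $O$, and $u$ is on a 4-fold axis of $O$ or a 2-fold axis of $T$. As $(\rho_u,\rho_v)\in\bG$, the common quotient is trivial. If $\bG=O\times O$, some $q\in C(u,v)$ takes a 4-fold axis in $v^\perp$ to one in $u^\perp$, so the circle is not good.

If $\bG=T\times O$, the isotropy groups along $C(u,v)$ are subgroups of $O$ that contain $\rho_v\notin T$ and embed in $T$. So they are isomorphic to $\Z_2$ or $\Z_2^2$, and the circle is good. The rotation $\rho_v$ lies in a unique four-group of $O$, which has two 2-fold axes. Any $q\in C(u,v)$ taking its axes to the 2-fold axes of $T$ is a node, and every node of the circle lies on a second circle of the same kind. So $(\T\rl\T;\mO\rl\mO)$ has a closed family, with $\varepsilon$ the sign character of $O/T$.

Next suppose that $\bG$ is the graph of an isomorphism. All automorphisms of $T$ and $O$ are induced by SO(3), while $I$ has one further class. Accordingly, either $\pm\Gamma=\pm(1\oplus{\bf R})$ acting on $\R\oplus\R^3$, or $\pm\Gamma=\pm\Alt_5$ acting on the hyperplane $\sum x_i=0$ of $\R^5$. The group $\Gamma$ contains all elements of order three of $\pm\Gamma$.

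In the second case the planes to consider are, up to permutations, $\{(a,a,b,b,-2a-2b)\}$ and $\{(a,-a,b,-b,0)\}$. They contain $(1,1,1,1,-4)$ and $(1,-1,0,0,0)$, which are fixed by 3-cycles. So no plane is good.

In the first case $\Gamma\supset1\oplus T$. The plane fixed by $1\oplus\rho_v$ contains $\R\oplus0$ and is not good. The plane fixed by $-(1\oplus\rho_v)$ is $v^\perp\subset\R^3$. If $v$ is on a 2-fold axis of $O$ or $I$, it contains a 3-fold axis and is not good. For the other $v$ we have $1\oplus\rho_v\in\Gamma$, so this plane occurs only if $-I\in\Gamma$. For ${\bf R}=O$ it then contains a point fixed by an element of order four. This leaves $\Gamma=\pm(1\oplus T)=(\T\rl\Z_2;\T\rl\Z_2)$. For this group the three coordinate planes of $\R^3$ are good and give a closed family. We take $\varepsilon$ with kernel $1\oplus T$.

Finally, suppose that $\Gamma\ne\Gamma_+$ has a closed family. Then ${\bf L}\cong{\bf R}$, so $\Gamma_+=\pm(1\oplus T)$ by the above. The group $\Gamma$ preserves the unique $\Gamma_+$-invariant line. It therefore contains a coset $1\oplus(-hT)$ with $h\in O$. Each coset $hT$ contains a half-turn, so $\Gamma$ contains a reflection, which is impossible.
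\qed

\subsubsection{Proof of Theorem \ref{thA}}

Suppose that there is a cycle of type A. Let $E$ be the span of all planes $\gamma P_j$, and let $F=E^\perp$. The kernel of the action on $E$ lies in $\Sigma_1\cap\Sigma_2=\{1\}$. By (\ref{typeA}), the generator of $\Sigma_j$ acts on $F$ as $-I$. Since $E$ contains $L_j$, $V_j$ and $W_j$, the edges of the cycle form a closed family of type A for the action on $E$. Now (i) follows from Lemma \ref{lem3} if $\dim E=3$, from Theorem \ref{th4} if $\dim E=4$, and from Lemma \ref{lemico} applied to $E$ if $\dim E\ge5$.

Conversely, assume (i) and (ii). By faithfulness, points of $E$ have the same isotropy groups for the actions on $E$ and on $\R^n$. The generators of $\Sigma_{j-1}$ and $\Sigma_j$ both act on $F$ as $-I$. So $\Delta_j$ acts on $F$ by a character different from those of $L_j$, $V_j$ and $W_j$. The edges of the cycle are therefore edges in $\R^n$, and Lemma \ref{lemcrit} applies.

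For the last claim, let $F$ be the sum of $n-\dim E$ copies of a character $\varepsilon$ that equals $-1$ on the elements $s_P$ of a closed family. For $G_1,\dots,G_4$ take $\varepsilon=\det$. For subgroups of O(4) such characters were given in the proof of Theorem \ref{th4}. For $\pm\Alt_5$ see Section \ref{exico}.
\qed

\subsubsection{Proof of Theorem \ref{thB}}

Consider a cycle of type B or C. Let $\tau_j\in\Delta_j$ equal $-I$ on $T_j$ and $I$ on $T_j^\perp$. The fixed-point subspaces of the four elements of $\Sigma_j$ have codimensions $0$, $1$, $n-3$ and $n-2$, which are distinct for $n\ge5$. Both $\tau_j$ and $\tau_{j+1}$ lie in $\Sigma_j$, so they are equal; call this element $\tau$. The cycle lies in the three-dimensional subspace $U=\Fix\tau$, and so it is of type B.

We show that $U$ is $\Gamma$-invariant. Any reflection in $\Gamma$ fixes a unit vector of $P_1$. By Lemma \ref{lemplane} it is conjugate, under the group $\langle\Delta_1,\Delta_2\rangle$, to a reflection in $\Delta_1$ or $\Delta_2$. That group preserves $U$, so the root line lies in $U$. The span $Z$ of all root lines is therefore an invariant subspace with $V_j\oplus W_j\subset Z\subset U$ for all $j$. If $Z=U$ we are done.

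Otherwise $Z=V_j\oplus W_j$, and $L_j=L$ does not depend on $j$. The edges are then half-circles, and a unit vector $w\in W_1$ has isotropy $\Sigma_1$. For a line $L'$ let $\sigma_{L'}$ equal $I$ on $L'$ and $-I$ on its orthogonal complement. Then $\sigma_L\in\Delta_1$, so $\sigma_{\gamma L}\sigma_L\in\Gamma$ for every $\gamma\in\Gamma$. This element fixes $w$, since both $L$ and $\gamma L$ are orthogonal to $Z$. Hence it lies in $\Sigma_1$ and fixes $L$ pointwise, which forces $\gamma L=L$. So $U=Z\oplus L$ is invariant in this case too.

The kernel of the action on $U$ is $\Sigma_1\cap\Sigma_2=\{1,\tau\}$. The edges of the cycle form a closed family for the image of $\Gamma$ in ${\rm O}(U)$, so the image is some $G_i$ by Lemma \ref{lem3}. Each reflection $r\in G_i$ fixes a unit vector of $P_1$. By Lemma \ref{lemplane} it comes from a conjugate of $\Delta_1$ or $\Delta_2$, which acts on $U^\perp$ by $\pm I$. So $(r,\pm I)\in\Gamma$. Finally, a lift $(h_k,B)$ of $h_k$ has its $k$-th power in $\{1,\tau\}$, so $B^k=\pm I$. This gives the list.

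Conversely, for each listed group the isotropy group of a node $e$ of $G_i$ is the product of its isotropy in $G_i$ with $\{\pm I\}$. So the closed family of Lemma \ref{lem3} is a closed family in $\R^n$. Lemma \ref{lemcrit} yields cycles of type B.
\qed

\section{Examples}\label{sec4}

\subsection{The icosahedral group in $\R^5$}\label{exico}

Let $I\cong\Alt_5$ act on the harmonic quadratic forms in $x,y,z$, where the coordinate axes are 2-fold axes, and let $\Gamma=\pm\Alt_5$. The involutions of $\Gamma$ whose fixed-point subspace is a plane are the conjugates of $-\rho_x$. The plane $P$ fixed by $-\rho_x$ consists of the forms $x\ell$, where $\ell$ is a linear combination of $y$ and $z$.

Suppose that $g\in I$ preserves a non-zero form $x\ell$ up to sign. Then it preserves or exchanges the axes of $x$ and $\ell$. If it exchanged them, $\ell$ would be a multiple of $y$ or $z$, since these give the only 2-fold axes perpendicular to the $x$-axis. Then $g$ would transpose two coordinate axes, which no element of $I$ does. So $g$ lies in the centralizer $\{1,\rho_x,\rho_y,\rho_z\}$ of $\rho_x$, and $g\in\{1,\rho_x\}$ unless $\ell$ is a multiple of $y$ or $z$.

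Thus the isotropy on $P\setminus\{0\}$ is $\{1,-\rho_x\}$, except on the lines through $xy$ and $xz$. The isotropy group of $xy$ is $\{1,\rho_z,-\rho_x,-\rho_y\}$. Its isotypic components are the lines through $xy$, $xz$, $yz$ and the plane of diagonal forms. Hence the quarter-circles joining $xy$, $xz$ and $yz$ form a closed family of type A. We take $\varepsilon$ with kernel $\Alt_5$. Up to symmetry, every cycle of type A lies in the span of these three forms, and it has the geometry of the Guckenheimer--Holmes cycle \cite{gh88}.

This cycle is homoclinic and so belongs to the setting of \cite{op13}. The new point is that its group is the only exception in any dimension.

\subsection{An infinite family in $\R^4$}\label{exp4}

Let $\Gamma$ be generated by the diagonal matrices in SO(4) and by
$$g(x_1,x_2,x_3,x_4)=(x_3,x_4,x_1,-x_2).$$
This group has order 16, and $\det g=-1$. Its non-diagonal elements exchange the planes $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$, and also the planes $\langle e_2,e_3\rangle$ and $\langle e_4,e_1\rangle$. So they fix no non-zero vector in these four planes. The quarter-circles joining $e_1,e_2,e_3,e_4$ in cyclic order therefore form a closed family of type A.

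Here $\Gamma_+=(\D_2\rl\Z_2;\D_2\rl\Z_2)$. The only extension of this group in \cite[Theorem 3]{pc15} is the diagonal group $\Z_2^4$, whereas $g$ has order four.

More generally, let $\omega$ be a Gaussian integer with coprime real and imaginary parts. Let $\tG$ be generated by multiplication by $i$ and by the translations in $(\pi/\omega)\Z[i]$, acting on $\R^2=\C$. It is of type $p4$ with $a_1=a_2=2$. By Theorem \ref{th4}, the corresponding group of order $16|\omega|^2$ admits cycles of type A. The example above is $\omega=1$.

\subsection{Other transverse actions}\label{exwild}

Some restriction on the action on $T_j$ is needed if the answer is to be a list. Let $H$ be any finite group containing an element $a$ of order at least three, and put $n=|H|$. Let $\Gamma=\Z_2^n\rtimes H$ act on $\R^n$ by sign changes and by left translation of the basis vectors $e_h$, $h\in H$. This action is irreducible, and each $e_h$ is a node with isotropy $\Z_2^{n-1}$. No element of $H$ exchanges $h$ and $ha$. So the quarter-circles from $e_h$ to $e_{ha}$ are edges, and they form a closed family. Thus every such $H$ is a quotient of an irreducible group admitting simple cycles in the sense of Definition \ref{defsimple}.

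\section{Discussion}\label{sec5}

Theorems \ref{thA}--\ref{thB}, together with the list of \cite{km04} for types B and C in $\R^4$, classify the finite groups admitting simple cycles of types A, B and C in every dimension. Beyond dimension four no new geometry appears. For type A, the list of abstract groups is the same for all $n\ge5$, and the additional dimensions serve only as transverse directions.

Two wider classes are not covered. The first consists of simple cycles with $n\ge5$ in which some $\Delta_j$ acts on $T_j$ by non-scalar matrices. Section \ref{exwild} shows that these cannot be listed uniformly in $n$, although a list for $n=5$ may be within reach. The second consists of cycles with $\dim L_j>1$, which are allowed in \cite{op13}. For type A$'$ the product of the generators of $\Sigma_{j-1}$ and $\Sigma_j$ is still a half-turn, so rotation groups should be relevant there as well. However, Lemma \ref{lemplane} and the constraint (\ref{star}) rely on the $P_j$ being planes, and we leave that case open.

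\end{document}
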